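\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\diag}{\operatorname{diag}}

\title[The Reiger bound is attained at every rate]{\bf The Reiger bound for burst-correcting codes is attained at every rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiger proved in 1960 that a code which corrects every burst of errors of length $b$ needs at least $2b$ check symbols. Over a fixed alphabet, the known codes with exactly $2b$ check symbols have rates bounded away from $1$. We construct such codes with rate arbitrarily close to $1$, over every alphabet and for all sufficiently large $b$. In particular we obtain binary linear codes. We also attain Reiger's bound for simultaneous correction and detection.
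\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let the alphabet $G$ be an abelian group with $q\geq 2$ elements. A word $e\in G^n$ is a \emph{$b$-burst} if its non-zero entries lie within $b$ consecutive positions. (Bursts do not wrap around the end of the word.) A code $\mathcal C\subseteq G^n$ \emph{corrects $b$-bursts} if
\begin{equation}\label{eq_def}
x+e\neq y+e'
\end{equation}
for all distinct $x,y\in\mathcal C$ and all $b$-bursts $e,e'$. The \emph{redundancy} of $\mathcal C$ is $n-\log_q|\mathcal C|$, and its \emph{rate} is $\frac1n\log_q|\mathcal C|$. We write $N_q(n,b)$ for the largest size of a code which corrects $b$-bursts.

The basic upper bound is due to Reiger \cite{Rei} (see also \cite{RV}):
\begin{equation}\label{eq_reiger}
N_q(n,b)\leq q^{\,n-2b}\qquad\text{for } n\geq 2b.
\end{equation}
Indeed, a larger code contains two words which agree in the last $n-2b$ positions. Their difference is a difference of two $b$-bursts, contrary to \eqref{eq_def}.

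Equality in \eqref{eq_reiger} is easy to obtain over a large field. For a prime power $q$, interleaving $b$ copies of the Hamming code of length $q+1$ gives redundancy $2b$ for $n\leq(q+1)b$. The rate is then at most $\frac{q-1}{q+1}$, which is $\frac13$ for binary codes. Better binary examples have been found by computer search, for instance a code with $n=27$, $b=5$ and redundancy $10$. See Kasami \cite{Kas} and the tables in \cite{GFSB,LC}. Interleaving these finitely many examples increases $b$, but not the rate.

The general binary constructions of high rate do not give equality. Fire's codes \cite{Fire} have redundancy at least $3b-1$. Burton's codes \cite{Bur} and interleaved Reed--Solomon codes come much closer. Written in bits, the latter have redundancy $2b+2(w-1)$ if the field has $2^w$ elements, and $w$ has to grow with $n/b$. The loss arises because a burst may begin and end inside a field symbol. We refer to \cite{Bla} for an account of these constructions.

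Two neighbouring problems have exact solutions. For fixed $b$ and infinitely many very large $n$, the sphere-packing bound is met by the cyclic codes of \cite{AMOT}. For a single burst of \emph{erasures}, Hollmann and Tolhuizen \cite{HT} constructed optimal codes over every finite field. There one run of consecutive columns of a parity-check matrix has to be independent, whereas a burst of errors requires this for two runs in arbitrary positions.

To our knowledge the following \textbf{question} has remained open:\\
Is the Reiger bound attained by binary codes, or by codes over any fixed alphabet, at rates arbitrarily close to $1$?

We show that the answer is yes for every alphabet.

\begin{theorem}\label{thm_a}
Let $q\geq2$, and let $n,b$ be positive integers with
$$
2b\leq n\leq b\cdot 2^{\sqrt{\log_2 b}-3}.
$$
Then $N_q(n,b)=q^{\,n-2b}$. An optimal code is given by an explicit integer parity-check matrix which does not depend on the alphabet. It is linear if $G$ is a field.
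\end{theorem}

Thus every rational number in $(0,1)$ is the rate of a binary linear code with equality in \eqref{eq_reiger}.

Reiger's bound has a second form. Let $d\geq b$. A code \emph{corrects $b$-bursts and detects $d$-bursts} if \eqref{eq_def} holds for all $b$-bursts $e$ and all $d$-bursts $e'$. For $n\geq b+d$ the argument above gives $|\mathcal C|\leq q^{\,n-b-d}$. This bound too is attained at every rate, for every ratio $d/b$.

\begin{theorem}\label{thm_b}
Let $p\leq p'$ and $K$ be positive integers, and let $u$ be sufficiently large in terms of them. Put $b=pu$ and $d=p'u$. Then for every alphabet and every $n$ with $b+d\leq n\leq Ku$ there is a code with $q^{\,n-b-d}$ words which corrects $b$-bursts and detects $d$-bursts. It is linear if $G$ is a field.
\end{theorem}

The proof joins two parity-check matrices into one of almost twice the relative length $n/b$. Both are first interleaved, and one of them is then transformed by a matrix $\Gamma$, which we study in Section~\ref{sect_c}.

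\section{Chains and two auxiliary results}\label{sect_b}

All matrices have integer entries. A square matrix is \emph{unimodular} if its determinant is $\pm1$.

Let $K\geq 2$, and let $H=(H_1|\cdots|H_K)$ consist of $K$ \emph{blocks} $H_i$ of size $2b\times b$. A \emph{window} of $H$ is a run of $b$ consecutive columns. For $1\leq i<K$ and $0\leq a\leq b$, the window $(i,a)$ consists of the last $b-a$ columns of $H_i$ and the first $a$ columns of $H_{i+1}$.

We call $H$ a \emph{$(K,b)$-chain} if any two disjoint windows together form a unimodular matrix. Multiplying a chain from the left by a unimodular matrix gives a chain. For every $b$,
\begin{equation}\label{eq_start}
\begin{pmatrix} I&0&I\\ 0&I&I\end{pmatrix}
\end{equation}
is a $(3,b)$-chain. This is clear for $b=1$, and it follows for all $b$ from Lemma~\ref{lem_b} below after a permutation of the rows.

\begin{lemma}\label{lem_a}
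Let $H'$ consist of the first $n$ columns of a $(K,b)$-chain, where $2b\leq n\leq Kb$. Then $\mathcal C=\{x\in G^n : H'x=0\}$ has $q^{\,n-2b}$ elements and corrects $b$-bursts.
\end{lemma}

\begin{proof}
A unimodular matrix of order $2b$ acts bijectively on $G^{2b}$. Applied to the first $2b$ columns, this gives $|\mathcal C|=q^{\,n-2b}$.

Suppose that $x+e=y+e'$. The codeword $x-y$ is supported on two intervals of length $b$ in $\{1,\ldots,n\}$. If they overlap, their union lies in an interval of length $2b$. So in any case $x-y$ is supported on two disjoint windows, and hence $x-y=0$.
\end{proof}

The second lemma is the classical method of interleaving, with some additional freedom. Let $s=b_1+\cdots+b_m$, and partition $s\times s$ matrices accordingly. We call such a matrix \emph{upper} (\emph{lower}) if it is block upper (lower) triangular with identity matrices on the diagonal. Upper and lower matrices are unimodular, and the inverse of an upper matrix is upper.

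\begin{lemma}\label{lem_b}
For $c=1,\ldots,m$ let $H^{(c)}$ be a $(K,b_c)$-chain, and let $U_1,\ldots,U_K$ be upper matrices. Then the matrix with the blocks
$$
\diag\big(H_i^{(1)},\ldots,H_i^{(m)}\big)\cdot U_i,\qquad i=1,\ldots,K,
$$
is a $(K,s)$-chain.
\end{lemma}

\begin{proof}
Every row and every column belongs to one of the indices $c=1,\ldots,m$, which we call its \emph{layer}. The columns of layer $c$ in the window $(i,a)$ correspond to the window $(i,a_c)$ of $H^{(c)}$, where
\begin{equation}\label{eq_layer}
a_c=\min\big(b_c,\ \max(0,\ a-b_1-\cdots-b_{c-1})\big).
\end{equation}
Two disjoint windows therefore give two disjoint windows of each $H^{(c)}$.

The entry in a row of layer $c'$ and a column of layer $c$ is zero if $c'>c$, and it is the corresponding entry of $H^{(c)}$ if $c'=c$. If we sort the columns of the two windows by layers, we obtain a block triangular matrix whose diagonal blocks are unimodular.
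\end{proof}

\begin{remark}\label{rem_a}{\rm
We will use two further observations.
\begin{enumerate}
\item[(a)] By \eqref{eq_layer} there is a layer $c_0$ such that the window $(i,a)$ corresponds to the whole block $H^{(c)}_{i+1}$ for all $c<c_0$, and to the whole block $H^{(c)}_{i}$ for all $c>c_0$.
\item[(b)] If $U$ is upper, then for every $t$ the first $t$ columns of $XU$ arise from the first $t$ columns of $X$ by a unimodular column operation. If $L$ is lower, the same holds for the last $t$ columns of $XL$ and $X$.
\end{enumerate}}
\end{remark}

\section{Some properties of a cyclic block matrix $\Gamma$}\label{sect_c}

Let $m\geq2$, and let $C_1,\ldots,C_{m-1}$ be $b\times b$ matrices. We define
$$
\Gamma:=\begin{pmatrix}
C_1&-I&&&\\
&C_2&-I&&\\
&&\ddots&\ddots&\\
&&&C_{m-1}&-I\\
I&&&&0
\end{pmatrix}.
$$
So for $x=(x_1,\ldots,x_m)$ with $x_c\in\mathbb Z^b$ we have $(\Gamma x)_c=C_cx_c-x_{c+1}$ for $c<m$, and $(\Gamma x)_m=x_1$.

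We first write $\Gamma$ as a product of three triangular matrices. For real matrices, factorizations of this shape were studied by Toffoli \cite{Tof}. We need one over the integers.

\begin{lemma}\label{lem_c}
We have $\Gamma=ULV$ with upper matrices $U,V$ and a lower matrix $L$. In particular $\Gamma$ is unimodular.
\end{lemma}

\begin{proof}
Define $y=Vx$, $z=Ly$ and $w=Uz$ by the following formulas, where $c<m$:
\begin{align*}
y_c&=x_c-x_{c+1}, & y_m&=x_m,\\
z_c&=y_c-(C_c-I)(y_1+\cdots+y_{c-1}), & z_m&=y_1+\cdots+y_m,\\
w_c&=z_c+(C_c-I)z_m, & w_m&=z_m.
\end{align*}
Then $U$ and $V$ are upper and $L$ is lower. We have $y_1+\cdots+y_{c-1}=x_1-x_c$ and $w_m=z_m=x_1$. Hence for $c<m$
$$
w_c=x_c-x_{c+1}-(C_c-I)(x_1-x_c)+(C_c-I)x_1=C_cx_c-x_{c+1}.
$$
This shows $w=\Gamma x$.
\end{proof}

\begin{lemma}\label{lem_d}
Let $T=\diag(T_1,\ldots,T_m)$ with $b\times b$ matrices $T_c$. If $T_h=C_h$ for at least one $h<m$, then $\Gamma-T$ is unimodular.
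\end{lemma}

\begin{proof}
The system $(\Gamma-T)x=y$ reads
$$
x_{c+1}=(C_c-T_c)x_c-y_c\quad(c<m),\qquad x_1=T_mx_m+y_m .
$$
The equation with $c=h$ gives $x_{h+1}=-y_h$. The other $m-1$ equations then determine $x_{h+2},\ldots,x_m,x_1,\ldots,x_h$, one after the other. So there is an integer solution for every integer vector $y$.
\end{proof}

The matrices $T_c$ with $c\neq h$ are arbitrary in Lemma~\ref{lem_d}. For this reason a single $\Gamma$ can serve for many matrices $T$.

\begin{proposition}\label{prop_a}
Let $\mathcal T$ be a non-empty set of at most $\nu$ matrices of size $b\times b$, and let $m\geq3\nu+1$. Then $C_1,\ldots,C_{m-1}$ can be chosen so that $\Gamma-\diag(T_1,\ldots,T_m)$ is unimodular whenever there is a set $E$ of at most two indices such that
\begin{enumerate}
\item $T_c\in\mathcal T$ for all $c\notin E$, and
\item $T_c=T_{c+1}$ if $c,c+1\notin E$.
\end{enumerate}
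\end{proposition}

\begin{proof}
Write $\mathcal T=\{R_0,\ldots,R_{\nu-1}\}$, with repetitions if necessary, and put $C_c:=R_{c\bmod\nu}$. The set $\{1,\ldots,m-1\}\setminus E$ has at least $3\nu-2$ elements and is a union of at most three intervals. One of them has at least $\nu$ elements. On this interval $T_c$ is a fixed element of $\mathcal T$, while $C_c$ runs through all of $\mathcal T$. So Lemma~\ref{lem_d} applies.
\end{proof}

\section{The proof of Theorem~\ref{thm_a}}\label{sect_d}

The main step is the following.

\begin{proposition}\label{prop_b}
Let $K\geq3$ and $m\geq 3(K-2)^2+4$. If there is a $(K,b)$-chain, then there is a $(2K-2,mb)$-chain.
\end{proposition}

\begin{proof}
Let $H$ be a $(K,b)$-chain. Then
$$
P:=(H_{K-1}|H_K)^{-1}H\qquad\text{and}\qquad Q:=(H_1|H_2)^{-1}H
$$
are chains with $P_{K-1}=Q_1=\binom I0$ and $P_K=Q_2=\binom 0I$.

A window within the first $K-1$ blocks of $P$ is disjoint from $P_K$, so its top half is unimodular. Hence it equals $\binom IA Z$ with $Z$ unimodular, and we call $A$ its \emph{slope}. In the same way a window within the last $K-1$ blocks of $Q$ equals $\binom BI Z$ with $Z$ unimodular, and we call $B$ its slope.

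Let $A_1,\ldots,A_{K-1}$ be the slopes of $P_1,\ldots,P_{K-1}$, and let $B_2,\ldots,B_K$ be the slopes of $Q_2,\ldots,Q_K$. Since $A_{K-1}=B_2=0$, the set
$$
\mathcal T:=\{B_jA_i : 1\leq i\leq K-1,\ 2\leq j\leq K\}
$$
has at most $\nu:=(K-2)^2+1$ elements. We have $m\geq3\nu+1$. We choose $\Gamma$ by Proposition~\ref{prop_a} and write $\Gamma=ULV$ by Lemma~\ref{lem_c}.

Let $\hat P$ be the interleaving of $m$ copies of $P$ as in Lemma~\ref{lem_b}, with all $U_i=I$. We order its rows so that the top halves of the layers $1,\ldots,m$ come first, followed by the bottom halves. We define $\hat Q$ in the same way. Then $\hat P_{K-1}=\hat Q_1=\binom I0$ and $\hat P_K=\hat Q_2=\binom 0I$, now with identity matrices of order $mb$. With $D:=\diag(\Gamma,I)$ we put
$$
F:=\left(D\hat P_1\ \Big|\ \cdots\ \Big|\ D\hat P_{K-2}\ \Big|\ \binom{UL}{0}\ \Big|\ \binom 0I\ \Big|\ \hat Q_3\ \Big|\ \cdots\ \Big|\ \hat Q_K\right).
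$$
This matrix has $2K-2$ blocks, and we claim that it is a chain. Let $W$ and $W'$ be disjoint windows of $F$, with $W$ to the left of $W'$.\\

\textbf{Case 1:} $W'$ lies within the first $K$ blocks. Then so does $W$. Since $UL=\Gamma V^{-1}$, these blocks form the matrix
\begin{equation}\label{eq_left}
D\cdot\big(\hat P_1\,|\cdots|\,\hat P_{K-2}\,|\,\hat P_{K-1}V^{-1}\,|\,\hat P_K\big).
\end{equation}
Here $D$ is unimodular and $V^{-1}$ is upper. So \eqref{eq_left} is a chain by Lemma~\ref{lem_b}.\\

\textbf{Case 2:} $W$ lies within the last $K$ blocks. Then so does $W'$. These blocks form the matrix
$$
\big(\hat Q_1UL\,|\,\hat Q_2\,|\cdots|\,\hat Q_K\big).
$$
Without the factor $L$ it is a chain by Lemma~\ref{lem_b}. Each of its windows meets the first block in a final segment, possibly empty. By Remark~\ref{rem_a}(b), the factor $L$ does not affect the unimodularity of $(W|W')$.\\

\textbf{Case 3:} Neither of these holds. Then $W$ begins in one of the first $K-2$ blocks, so it is a window $(i,a)$ of \eqref{eq_left} with $i\leq K-2$. Also $W'$ ends in one of the last $K-2$ blocks, so it is a window $(j,a')$ of $\hat Q$ with $j\geq2$.

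The window $W$ meets block number $K-1$ in an initial segment, possibly empty. By Remark~\ref{rem_a}(b) we may omit the factor $V^{-1}$ in \eqref{eq_left}. In layer $c$, the window $(i,a)$ of $\hat P$ is a window within the first $K-1$ blocks of $P$. Let $A^{(c)}$ be its slope. Likewise let $B^{(c)}$ be the slope of $W'$ in layer $c$. Put $A=\diag(A^{(1)},\ldots,A^{(m)})$ and $B=\diag(B^{(1)},\ldots,B^{(m)})$. Unimodular column operations turn $W$ into $D\binom IA=\binom\Gamma A$ and $W'$ into $\binom BI$. Therefore
$$
\det(W|W')=\pm\det\begin{pmatrix}\Gamma&B\\A&I\end{pmatrix}=\pm\det(\Gamma-BA).
$$
By Remark~\ref{rem_a}(a) there are layers $c_0$ and $c_1$ with
$$
A^{(c)}=\begin{cases}A_{i+1}&\text{if }c<c_0,\\ A_i&\text{if }c>c_0,\end{cases}
\qquad\qquad
B^{(c)}=\begin{cases}B_{j+1}&\text{if }c<c_1,\\ B_j&\text{if }c>c_1.\end{cases}
$$
So the matrices $T_c=B^{(c)}A^{(c)}$ satisfy the conditions of Proposition~\ref{prop_a} with $E=\{c_0,c_1\}$. Hence $\det(W|W')=\pm1$.
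\end{proof}

It remains to iterate this step in a way that reaches all large burst lengths. Put
$$
K_j:=2^j+2\qquad\text{and}\qquad\beta_j:=2^{(j+2)^2}.
$$
We show by induction on $j\geq0$ that there is a $(K_j,b)$-chain for every $b\geq\beta_j$. For $j=0$ we take \eqref{eq_start}.

Assume the claim for $j$, and let $b\geq\beta_{j+1}=32\cdot4^j\beta_j$. Put $m:=3\cdot4^j+4$, so that $m\leq7\cdot4^j\leq\beta_j$ and $b\geq(3m+1)\beta_j$. Choose $b''\equiv b\pmod m$ with $\beta_j\leq b''<\beta_j+m$. Then
$$
(m+1)b''\leq(m+1)\beta_j+m^2\leq(2m+1)\beta_j .
$$
Hence $b=mb'+(m+1)b''$ with an integer $b'\geq\beta_j$.

We have $m=3(K_j-2)^2+4$ and $2K_j-2=K_{j+1}$. The induction hypothesis and Proposition~\ref{prop_b} thus give a $(K_{j+1},mb')$-chain and a $(K_{j+1},(m+1)b'')$-chain. Lemma~\ref{lem_b} combines them into a $(K_{j+1},b)$-chain, which completes the induction.

Finally let $n$ and $b$ be as in Theorem~\ref{thm_a}. Then $\sqrt{\log_2b}\geq4$, and $j:=\lfloor\sqrt{\log_2b}\rfloor-2$ satisfies
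$$
\beta_j\leq b\qquad\text{and}\qquad K_j>2^{\sqrt{\log_2b}-3}\geq n/b .
$$
So there is a $(K_j,b)$-chain with $n\leq K_jb$. Lemma~\ref{lem_a} and \eqref{eq_reiger} now give the theorem. \hfill$\Box$

\section{The proof of Theorem~\ref{thm_b}}\label{sect_e}

Put $r:=p+p'$. In this section matrices have $ru$ rows, blocks have \emph{width} $u$, and a window is a run of $pu$ or of $p'u$ consecutive columns. A \emph{chain} is now a matrix in which any two disjoint windows, of $pu$ and of $p'u$ columns, form a unimodular matrix.

Lemma~\ref{lem_a} carries over with $b+d$ in place of $2b$. Lemma~\ref{lem_b} and Remark~\ref{rem_a} also carry over with the same proofs. Indeed, a window still begins and ends at the same offset $a$ within a block, so its offset in each layer is given by \eqref{eq_layer}. The matrix $I_r$ with an additional column of ones is a chain with $r+1$ blocks of width $1$.

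Let $k>r$. We call a matrix with $2k-r$ blocks a \emph{junction} if its first $k$ blocks form a chain, its last $k$ blocks form a chain, and its $r$ middle blocks $J_1,\ldots,J_r$ form the identity matrix. Any chain with $k$ blocks gives a junction: we normalize two copies of it, as we did for $P$ and $Q$, and let them overlap in $r$ blocks.

Let $W,W'$ be windows of $\ell u$ and $(r-\ell)u$ columns, where $\ell\in\{p,p'\}$. We call them a \emph{crossing pair} if $W$ begins at or before the first middle column and $W'$ ends at or after the last middle column. Every other pair of disjoint windows of these sizes lies within the first $k$ or the last $k$ blocks.

In a crossing pair, $W$ is disjoint from $J_{\ell+1},\ldots,J_r$, so its top $\ell u$ rows form a unimodular matrix. The same holds for the bottom $(r-\ell)u$ rows of $W'$. Unimodular column operations within $W$ and within $W'$ therefore bring $(W|W')$ into a unique normal form
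$$
M=\begin{pmatrix}I&B\\A&I\end{pmatrix}.
$$
We regard $M$ as an $r\times r$ array of $u\times u$ matrices. For $S\subseteq\{1,\ldots,r\}$ we call the junction \emph{$S$-good} if the principal submatrix $M_{S,S}$ is unimodular for every crossing pair. For $S=\emptyset$ this is no condition. Every junction is $\{p+1,\ldots,p'\}$-good, since then $M_{S,S}=I$. A $\{1,\ldots,r\}$-good junction is a chain.

\begin{lemma}\label{lem_e}
Let $i\leq p$, $i\notin S$ and $m\geq6k^2+1$. If there is an $S$-good junction with blocks of width $u$, then there is an $(S\cup\{i\})$-good junction with blocks of width $mu$.
\end{lemma}

\begin{proof}
To a crossing pair we assign the integer matrix $T:=M_{i,S}M_{S,S}^{-1}M_{S,i}$, with $T:=0$ if $S$ is empty. Let $\mathcal T$ be the set of these matrices for the crossing pairs which consist of whole blocks. Then $|\mathcal T|\leq2k^2$. We choose $\Gamma=ULV$ by Proposition~\ref{prop_a} and Lemma~\ref{lem_c}.

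We interleave $m$ copies of the junction and order the rows so that the middle blocks $\hat J_1,\ldots,\hat J_r$ form the identity matrix. Let $D=\diag(I,\ldots,\Gamma,\ldots,I)$, with $\Gamma$ in position $i$. We multiply all blocks to the left of the middle by $D$, and we replace $\hat J_i$ by $\hat J_iUL=D\hat J_iV^{-1}$.

The first $k$ blocks form a chain, as in Case 1 above. The last $k$ blocks form a chain as in Case 2: since $i\leq p$, each of their windows meets the $i$-th middle block in a final segment.

Now let $W,W'$ be a crossing pair. It gives a crossing pair in every layer $c$, with matrices $M^{(c)}$ and $T_c$. The window $W$ meets the $i$-th middle block in an initial segment, and $W'$ does not meet it. As in Case 3, column operations within $W$ and within $W'$ turn $(W|W')$ into the array $\tilde M$ with
$$
\tilde M_{i,i}=\Gamma,\qquad \tilde M_{g,h}=\diag\big(M^{(1)}_{g,h},\ldots,M^{(m)}_{g,h}\big)\quad\text{for }(g,h)\neq(i,i).
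$$
Taking the Schur complement, we see that the principal minor of $\tilde M$ on $S\cup\{i\}$ equals
$$
\det\tilde M_{S,S}\cdot\det\big(\Gamma-\diag(T_1,\ldots,T_m)\big).
$$
The first factor is $\pm1$ by assumption. The second is $\pm1$ by Remark~\ref{rem_a}(a) and Proposition~\ref{prop_a}.

Finally we multiply the $i$-th group of $mu$ rows of the whole matrix by $(UL)^{-1}$. This restores the identity in the middle, so we have a junction. The normal form of a crossing pair now arises from $\tilde M$ by multiplying row $i$ of the array by $(UL)^{-1}$ and column $i$ by $V^{-1}$. This does not change the principal minor above.
\end{proof}

Reversing the order of all rows and of all columns turns an $S$-good junction into one which is good for $\{r+1-g : g\in S\}$. Hence Lemma~\ref{lem_e} also holds for $i>p'$. Starting from $S=\{p+1,\ldots,p'\}$, we reach $S=\{1,\ldots,r\}$ in $2p$ steps. So a chain with $k$ blocks of width $u$ gives a chain with $2k-r$ blocks of width $m^{2p}u$, for every $m\geq6k^2+1$.

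Choose $j$ with $r+2^j\geq K$, and let $m\geq6(r+2^j)^2+1$. Starting from the chain with $r+1$ blocks of width $1$, we obtain after $j$ rounds a chain with $r+2^j$ blocks of width $m^{2pj}$. In the same way we obtain one of width $(m+1)^{2pj}$. These two widths are coprime, so every sufficiently large $u$ is a sum of copies of them. Lemma~\ref{lem_b} gives a chain with $r+2^j$ blocks of width $u$, and Lemma~\ref{lem_a} gives the code. \hfill$\Box$

\begin{remark}{\rm
The constants have not been optimized. Starting from $(K,b)=(3,1)$, Proposition~\ref{prop_b} gives chains with $(K,b)=(4,7)$, $(6,112)$ and $(10,5824)$. The last one yields codes of rate $\frac45$.

We do not know the largest length $n$ for which \eqref{eq_reiger} is an equality. There are at least $(n-b+1)(q-1)q^{b-1}$ bursts, so equality forces $(n-b+1)(q-1)\leq q^{b+1}$. This is far above the range of Theorem~\ref{thm_a}. Our proof also does not cover wrap-around bursts, or several bursts in one word.}
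\end{remark}

\begin{thebibliography}{99}

\bibitem{AMOT} K.~A.~S. Abdel-Ghaffar, R.~J. McEliece, A.~M. Odlyzko and H.~C.~A. van Tilborg, \emph{On the existence of optimum cyclic burst-correcting codes}, IEEE Trans. Inform. Theory 32 (1986), 768--775.

\bibitem{Bla} M. Blaum, \emph{A short course on error-correcting codes}, arXiv:1908.09903.

\bibitem{Bur} H.~O. Burton, \emph{Some asymptotically optimal burst-correcting codes and their relation to single-error-correcting Reed--Solomon codes}, IEEE Trans. Inform. Theory 17 (1971), 92--95.

\bibitem{Fire} P. Fire, \emph{A class of multiple-error-correcting binary codes for non-independent errors}, Sylvania Report RSL-E-2, 1959.

\bibitem{GFSB} L.~J. Garc\'{\i}a Villalba, J.~R. Fuentes Cortez, A.~L. Sandoval Orozco and M. Blaum, \emph{Efficient algorithms for searching optimal shortened cyclic single-burst-correcting codes}, arXiv:1101.5411.

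\bibitem{HT} H.~D.~L. Hollmann and L.~M.~G.~M. Tolhuizen, \emph{Optimal codes for correcting a single (wrap-around) burst of erasures}, arXiv:0712.2182.

\bibitem{Kas} T. Kasami, \emph{Optimum shortened cyclic codes for burst-error correction}, IEEE Trans. Inform. Theory 9 (1963), 105--109.

\bibitem{LC} S. Lin and D.~J. Costello, \emph{Error Control Coding}, 2nd ed., Prentice Hall, 2004.

\bibitem{Rei} S.~H. Reiger, \emph{Codes for the correction of ``clustered'' errors}, IRE Trans. Inform. Theory 6 (1960), 16--21.

\bibitem{RV} R.~M. Roth and P.~O. Vontobel, \emph{List decoding of burst errors}, arXiv:0808.2837.

\bibitem{Tof} T. Toffoli, \emph{Almost every unit matrix is a ULU}, Linear Algebra Appl. 259 (1997), 31--38.

\end{thebibliography}

\end{document}
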